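\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Equilibrium states in rank 1: a short proof]{A short proof of uniqueness of equilibrium states for rank 1 geodesic flows}
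\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Climenhaga, Fisher and Thompson proved that, for the geodesic flow of a closed rank 1 manifold, a H\"older potential or a multiple of the geometric potential has a unique equilibrium state whenever its pressure exceeds that of the singular set. This measure is hyperbolic, has full support, and is the limit distribution of weighted regular closed geodesics. We give a short proof of the whole theorem, including the accompanying counting estimates, from classical facts about entropy and nonpositive curvature. It uses no general uniqueness criterion, symbolic coding, Gibbs property or local product structure.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns equilibrium states for geodesic flows in nonpositive curvature. Such a flow is in general only nonuniformly hyperbolic, and even a smooth potential may have several equilibrium states. For rank 1 manifolds, Knieper \cite{Kn} showed that the measure of maximal entropy is unique, and Burns, Climenhaga, Fisher and Thompson \cite{BCFT} extended this to a large class of potentials. Our purpose is to give a simpler proof of their theorem.

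Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$ and nonpositive sectional curvature, with geodesic flow $(f_t)$ on $T^1M$. A vector is \emph{singular} if its geodesic carries a nonzero parallel Jacobi field orthogonal to it, and \emph{regular} otherwise. The singular vectors form a closed invariant set $\Sing$, with complement $\Reg$. We always assume that $M$ has \emph{rank 1}, meaning that $\Reg\neq\emptyset$.

For a continuous $\ph\colon T^1M\to\RR$, the \emph{pressure} $P(\ph)$ is the supremum of $h_\mu+\int\ph\,d\mu$ over flow-invariant probability measures $\mu$, where $h_\mu=h_\mu(f_1)$. A measure attaining it is an \emph{equilibrium state}. The supremum over measures carried by $\Sing$ is denoted $P(\Sing,\ph)$; it is $-\infty$ if $\Sing$ is empty. The \emph{geometric potential} is $\ph^u(v)=-\frac{d}{dt}\big|_{t=0}\log\det(df_t|_{E^u_v})$, where $E^u$ is the unstable bundle.

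\begin{thmx}[{\cite[Theorem A]{BCFT}}]\label{t.A}
Let $M$ be a closed rank 1 manifold, and let $\ph$ be either H\"older continuous or equal to $q\ph^u$ with $q\in\RR$. If $P(\Sing,\ph)<P(\ph)$, then $\ph$ has exactly one equilibrium state. It is hyperbolic, has full support, and is the weak$^*$ limit of weighted regular closed geodesics in the sense of \S\ref{s.per}.
\end{thmx}

We also prove the more general result \cite[Theorem 3.1]{BCFT}, with its counting estimates; this is Theorem \ref{t.main} below. The sufficient condition for the pressure gap in \cite[Theorem B]{BCFT} is a separate result, which we do not treat.

The proof in \cite{BCFT} verifies the hypotheses of a uniqueness criterion of Climenhaga and Thompson \cite{CT}. That criterion is proved, following Bowen \cite{Bo75}, by constructing a measure and establishing Gibbs estimates and ergodicity for it. Lima and Poletti \cite{LP} gave a second proof of Theorem \ref{t.A}, without the equidistribution. It rests on the coding of nonuniformly hyperbolic flows by countable Markov shifts, and on the uniqueness theorem for such shifts.

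The proof here is a counting argument. Normalize so that $P(\ph)=0$. The total weight of all orbit segments of length $T$ is then bounded independently of $T$, while any set of segments that is typical for an equilibrium state has weight bounded away from zero. If $\mu\ne\nu$ were ergodic equilibrium states, we could follow a $\mu$-typical segment by a $\nu$-typical one. Well-spaced positions of the junction give separated families, each of definite weight, and for large $T$ there are too many positions. Full support follows in the same way.

The device of moving the junction is due to Pavlov, who used it for expansive homeomorphisms \cite{Pa1} and for subshifts in which only certain words can be concatenated \cite{Pa2}; see also Climenhaga's argument in \cite{Cl}. We take the function $\lambda$ and the decomposition of orbit segments from \cite{BCFT}, and the plan of proving uniform bounds on partition sums from \cite{Bo75,CT}. Our contribution is to make this argument work for the non-expansive geodesic flow, and to shorten each of its inputs, as follows.
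\begin{itemize}[leftmargin=2em]
\item Orbit segments are labelled by elements of $\pi_1(M)$. The resulting partition sums are exactly submultiplicative and control the entropy of every invariant measure, so obstructions to expansivity play no role.
\item At most three segments are ever glued. A maximum principle for the distance to an axis does this, and replaces both the specification theorem and the closing lemma of \cite[\S4]{BCFT}.
\item The pressure gap is used only through the inequality $P(\ph-\lambda)<P(\ph)$, which bounds the weight of the bad segments in one line.
\item The Bowen property for $\ph^u$ follows from one application of Gronwall's inequality, in place of the analysis of the Riccati flow in \cite[\S\S7.2--7.5]{BCFT}.
\end{itemize}

The paper is organized as follows. All results that we use without proof are stated in \S\ref{s.prelim}. Theorem \ref{t.main} is stated in \S\ref{s.decomp} and proved in \S\S\ref{s.closing}--\ref{s.complete}. In \S\ref{s.bowen} we verify its regularity hypothesis and deduce Theorem \ref{t.A}.

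\section{Preliminaries}\label{s.prelim}

\subsection{Entropy and pressure}\label{s.entropy}
Let $\gamma_v$ be the geodesic with $\dot\gamma_v(0)=v$. We use Knieper's metric $\dK(v,w)=\max_{0\le s\le1}d(\gamma_v(s),\gamma_w(s))$ on $T^1M$, and put
\[
d_t(v,w)=\max_{0\le s\le t}\dK(f_sv,f_sw)=\max_{0\le s\le t+1}d(\gamma_v(s),\gamma_w(s)).
\]
A set is \emph{$(t,\eps)$-separated} if $d_t(v,w)\ge\eps$ for any two of its points $v\ne w$. The pair $(v,t)$ stands for the orbit segment of length $t$ starting at $v$. We write $\Phi(v,t)=\int_0^t\ph(f_sv)\,ds$, and likewise $\Psi$ for a function $\psi$.

We use the following facts; see \cite[Chapters 4, 8, 9]{Wa} for the first two.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E.var} (Variational principle.) For continuous $\psi$,
\[
P(\psi)=\lim_{\eps\to0}\limsup_{t\to\infty}\frac1t\log\sup\Big\{\sum_{v\in E}e^{\Psi(v,t)}: E\text{ is $(t,\eps)$-separated}\Big\}.
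\]
\item\label{E.part} For invariant $\mu$ and $t>0$, the number $th_\mu=h_\mu(f_t)$ is the supremum of $h_\mu(f_t,\alpha)$ over finite Borel partitions $\alpha$ whose elements have $\mu$-null boundary.
\item\label{E.usc} The affine function $\mu\mapsto h_\mu$ is upper semicontinuous, as for every $C^\infty$ flow on a closed manifold \cite{Ne}.
\end{enumerate}
By \ref{E.usc}, the equilibrium states of any continuous function form a nonempty compact face of the set of invariant measures. In particular, uniqueness need only be checked among ergodic measures.

\begin{defn}
A function $\ph$ has the \emph{Bowen property} on a collection of orbit segments if there are $\eps,C>0$ such that $|\Phi(v,t)-\Phi(w,t)|\le C$ whenever $(v,t)$ is in the collection and $d_t(v,w)<\eps$. We call $\eps$ a \emph{Bowen scale}.
\end{defn}

\subsection{Weighted closed geodesics}\label{s.per}
Let $\Per_R(a,b]$ be the set of regular closed geodesics $\gamma$ with length $|\gamma|\in(a,b]$. Closed geodesics are oriented, are taken up to a shift of the parameter and, as in \cite{BCFT}, need not be prime. Choose $v_\gamma$ tangent to $\gamma$, put $\Phi(\gamma)=\Phi(v_\gamma,|\gamma|)$, and let $\mu_\gamma$ be the invariant probability measure on the orbit of $v_\gamma$. Define
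\[
\Lambda^*(\ph,T,\delta)=\sum_{\gamma\in\Per_R(T-\delta,T]}e^{\Phi(\gamma)},\qquad
\mu_{T,\delta}=\frac1{\Lambda^*(\ph,T,\delta)}\sum_{\gamma\in\Per_R(T-\delta,T]}e^{\Phi(\gamma)}\mu_\gamma .
\]
The last assertion of Theorem \ref{t.A} is that, for every $\delta>0$, the measures $\mu_{T,\delta}$ converge to the equilibrium state as $T\to\infty$.

\subsection{Geometry}
Let $X$ be the universal cover of $M$, and $\Gamma$ its group of deck transformations. A \emph{line} is the image of a complete geodesic of $X$. We use the following classical facts; see \cite{Ba95,Eb96,Eb01}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G.convex} The distance $d(c_1(t),c_2(t))$ between two constant speed geodesics of $X$ is convex in $t$, and so is the norm of a Jacobi field. The distance to a line is a convex function on $X$.
\item\label{G.strip} (Flat strip theorem.) Distinct lines at finite Hausdorff distance bound a flat strip. In particular, their tangent vectors are singular.
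\item\label{G.axis} Every element of $\Gamma$ preserves some line.
\item\label{G.mix} The geodesic flow is topologically mixing \cite[Theorem 3.5]{Ba82}. In particular, the open invariant set $\Reg$ is dense.
\item\label{G.U} An orthogonal Jacobi field along $\gamma_v$ is \emph{unstable} if it is bounded for $t\le0$. The unstable fields are the solutions of $J'(t)=\UUU(f_tv)J(t)$, where $\UUU(v)$, the shape operator of the unstable horosphere, is a symmetric positive semidefinite operator on $v^\perp$ that depends continuously on $v$. Along orbits,
\begin{equation}\label{e.ricc}
\UUU'+\UUU^2+\KKK=0,
\end{equation}
where $\KKK(v)$ is the curvature operator in the Jacobi equation $J''+\KKK J=0$.
\end{enumerate}
Vectors in $T_vT^1M$ orthogonal to the flow correspond to orthogonal Jacobi fields $J$ along $\gamma_v$, and the image of such a vector under $df_t$ has Sasaki norm $(|J(t)|^2+|J'(t)|^2)^{1/2}$. The space $E^u_v$ corresponds to the unstable fields. The space $E^s_v$ corresponds to the fields bounded for $t\ge0$, which solve $J'(t)=-\UUU(-f_tv)J(t)$.

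\section{Decomposing orbit segments}\label{s.decomp}

\subsection{Main theorem}
Following \cite{BCFT}, let $\lambda^u(v)\ge0$ be the least eigenvalue of $\UUU(v)$, and let $\lambda(v)=\min\{\lambda^u(v),\lambda^u(-v)\}$. This function is continuous. For $\eta>0$, let $\GGG(\eta)$ consist of the segments $(v,t)$ with $t>0$ such that
\[
\int_0^s\lambda(f_rv)\,dr\ge\eta s\quad\text{and}\quad\int_{t-s}^t\lambda(f_rv)\,dr\ge\eta s\qquad\text{for all }s\in[0,t].
\]

\begin{thm}\label{t.main}
Let $\ph$ be continuous, with $P(\Sing,\ph)<P(\ph)$, and suppose that $\ph$ has the Bowen property on $\GGG(\eta)$ for every $\eta>0$. Then $\ph$ has exactly one equilibrium state $\mu$, which is hyperbolic and has full support. For each $\delta>0$ there is $\beta>0$ such that
\begin{equation}\label{e.count}
\frac\beta Te^{TP(\ph)}\le\Lambda^*(\ph,T,\delta)\le\beta^{-1}e^{TP(\ph)}
\end{equation}
for all large $T$, and $\mu_{T,\delta}\to\mu$ as $T\to\infty$.
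\end{thm}

From here to the end of \S\ref{s.complete}, $\ph$ satisfies the hypotheses of this theorem.

\subsection{The function $\lambda$ and the pressure gap}

\begin{lem}\label{l.lambda}
The function $\lambda$ vanishes on $\Sing$. An invariant probability measure $\nu$ with $\int\lambda\,d\nu=0$ is carried by $\Sing$.
\end{lem}
\begin{proof}
A parallel orthogonal Jacobi field is unstable and has $\UUU J=J'=0$, which gives the first claim.

Suppose that $\lambda^u(v)=0$, and take an unstable field $J$ with $|J(0)|=1$ and $J'(0)=0$. On $(-\infty,0]$ the function $|J|^2$ is convex and bounded, with derivative zero at $0$, so it is constant. Hence $\langle\UUU J,J\rangle=0$ there, and semidefiniteness gives $J'=\UUU J=0$. If $f_{-t_k}v\to v$ for some $t_k\to\infty$, then the fields $J(\cdot-t_k)$ subconverge to a unit parallel orthogonal Jacobi field along all of $\gamma_v$, so $v\in\Sing$. The same argument applies to $-v$. Thus a zero of $\lambda$ that is recurrent in both time directions is singular, and Poincar\'e recurrence gives the second claim.
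\end{proof}

\begin{lem}\label{l.gap}
We have $P(\ph-\lambda)<P(\ph)$.
\end{lem}
\begin{proof}
Let $\nu$ be an equilibrium state for $\ph-\lambda$. If $\int\lambda\,d\nu>0$, then $P(\ph-\lambda)<h_\nu+\int\ph\,d\nu\le P(\ph)$. Otherwise $\nu$ is carried by $\Sing$, and $P(\ph-\lambda)\le P(\Sing,\ph)<P(\ph)$.
\end{proof}

Until the end of \S\ref{s.complete} we fix $\eta>0$ by
\begin{equation}\label{e.eta}
2\eta=P(\ph)-P(\ph-\lambda).
\end{equation}
Every equilibrium state $\mu$ for $\ph$ satisfies $P(\ph)-\int\lambda\,d\mu\le P(\ph-\lambda)$, that is,
\begin{equation}\label{e.pos}
\int\lambda\,d\mu\ge2\eta .
\end{equation}

\subsection{Good segments}\label{s.good}
Given $(v,t)$, take the largest $p\in[0,t]$, and then the largest $p'\in[0,t-p]$, for which
\[
\int_0^p\lambda(f_rv)\,dr\le\eta p,\qquad\int_{t-p'}^t\lambda(f_rv)\,dr\le\eta p'.
\]
If $p+p'<t$, then maximality shows that $(f_pv,t-p-p')\in\GGG(\eta)$.

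For $L>0$, let $\GGG^L_t$ be the set of $v$ for which $(v,t)$ becomes an element of $\GGG(\eta)$ after a piece of length at most $L$ is removed from each end. This set is $\sigma$-compact. For fixed $L$, the function $\ph$ has the Bowen property on $\GGG^L=\{(v,t):v\in\GGG^L_t\}$, since the two end pieces contribute at most $4L\|\ph\|$. Segments in $\GGG(\eta)$ begin and end in $\{\lambda\ge\eta\}$, so segments in $\GGG^L$ begin and end in the compact set
\[
K_L=\bigcup_{|s|\le L}f_s\{\lambda\ge\eta\}\subset\Reg .
\]

\begin{lem}\label{l.typical}
Let $\mu$ be an ergodic equilibrium state for $\ph$. If $L$ is large enough, then $\mu(\GGG^L_t)\ge3/4$ for all $t>2L$.
\end{lem}
\begin{proof}
Let $A$ be the set of $v$ such that $\int_0^s\lambda(f_{\pm r}v)\,dr>\eta s$ for both signs and all $s\ge L$. By \eqref{e.pos} and the ergodic theorem, $\mu(A)\ge7/8$ when $L$ is large. If $v\in A\cap f_{-t}A$, then $p,p'<L$, so $v\in\GGG^L_t$.
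\end{proof}

\section{The closing lemma}\label{s.closing}

The next lemma says that the distance to a line cannot be close to a maximum at a regular vector, unless it is small there. It is a variant of a standard consequence of the flat strip theorem; compare \cite[Lemma III.3.1]{Ba95}. For earlier closing lemmas near regular vectors, see \cite{Eb96,CS}.

\begin{lem}\label{l.max}
Given a compact $K\subset\Reg$ and $\rho>0$, there is $R\ge1$ with the following property. If $\gamma$ is a geodesic of $X$ such that $\dot\gamma(0)$ projects into $K$, and $Y$ is a line with $d(\gamma(0),Y)\ge\rho$, then
\[
\max\{d(\gamma(-R),Y),\,d(\gamma(R),Y)\}\ge d(\gamma(0),Y)+1 .
\]
\end{lem}
\begin{proof}
Otherwise there is a counterexample $\gamma_k,Y_k$ with $R=k$ for each $k\ge1$. The functions $b_k=d(\cdot,Y_k)-d(\gamma_k(0),Y_k)$ are convex and $1$-Lipschitz, and $b_k\circ\gamma_k\le1$ on $[-k,k]$. After translating by $\Gamma$ and passing to a subsequence, $\gamma_k\to\gamma$ and $b_k\to b$ locally uniformly, where $\gamma$ is regular and $b$ is convex. The convex function $b\circ\gamma$ is bounded above and vanishes at $0$, so it vanishes identically.

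Fix $t$. For large $k$ we have $d(\gamma(t),Y_k)>\rho/2$, and moving from $\gamma(t)$ a distance $\rho/2$ towards $Y_k$ lowers $b_k$ by $\rho/2$. In the limit we obtain a point $x_t$ with $d(x_t,\gamma(t))\le\rho/2$ and $b(x_t)=-\rho/2$. By convexity, the geodesic from $x_{-t}$ to $x_t$, parametrized by $[-t,t]$, stays within $\rho/2$ of $\gamma$ and lies in $\{b\le-\rho/2\}$. As $t\to\infty$, these geodesics subconverge to a line that is parallel to $\gamma$ and disjoint from it. This contradicts \ref{G.strip}.
\end{proof}

\begin{prop}\label{p.closing}
Given a compact $K\subset\Reg$, $\eps>0$ and an integer $k\ge1$, there is $\tau>0$ with the following property. Let $(v_1,t_1),\dots,(v_k,t_k)$, with $t_i\ge0$, be segments that begin and end in $K$. Put $T_1=0$ and $T_{i+1}=T_i+t_i+\tau$. Then there is a periodic vector $w$, having a period within $\eps$ of $T_{k+1}$, such that $d_{t_i}(f_{T_i}w,v_i)<\eps$ for $1\le i\le k$.
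\end{prop}
\begin{proof}
Let $\rho=\min\{\eps,\inj M,1\}/(100k)$, and take $R$ from Lemma \ref{l.max}. By \ref{G.mix} and compactness, there is $\tau\ge R$ such that for all $x,y\in T^1M$ some $z$ satisfies
\[
d(\gamma_z(s),\gamma_x(s))<\rho\quad\text{and}\quad d(\gamma_z(\tau-s),\gamma_y(-s))<\rho\qquad(0\le s\le R).
\]
Extend $(v_i,t_i)$ to a $k$-periodic sequence indexed by $\ZZ$, extend $T_i$ by the same recursion, and put $T=T_{k+1}$. Choose $z_i$ as above for $x=f_{t_i}v_i$ and $y=v_{i+1}$, with $z_{i+k}=z_i$. Consider the geodesic arcs
\begin{align*}
\alpha_{2i}(t)&=\gamma_{v_i}(t-T_i), & t&\in I_{2i}=[T_i-R,\,T_i+t_i+R],\\
\alpha_{2i+1}(t)&=\gamma_{z_i}(t-T_i-t_i), & t&\in I_{2i+1}=[T_i+t_i,\,T_{i+1}].
\end{align*}
Consecutive intervals overlap in an interval of length $R$, on which the two arcs are $\rho$-close. Lift the arcs to $X$, keeping their names, so that this remains true. Since $\rho<\inj M$, the lift of one arc determines all the others. Hence there is $g\in\Gamma$ with $\alpha_{j+2k}(t+T)=g\alpha_j(t)$ for all $j$. Let $Y$ be a line preserved by $g$.

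\emph{The arcs stay close to $Y$.} Let $m$ be the largest distance to $Y$ among the points $\alpha_{2i}(T_i)$ and $\alpha_{2i}(T_i+t_i)$; it exists by periodicity. By convexity, $\alpha_{2i}([T_i,T_i+t_i])$ lies within $m$ of $Y$, and each odd arc lies within $m+\rho$. So each even arc lies entirely within $m+2\rho<m+1$ of $Y$. Lemma \ref{l.max}, applied at a point where $m$ is attained, forces $m<\rho$. Thus every arc lies within $3\rho$ of $Y$.

\emph{Matching the parameters.} The points of $Y$ nearest to the two ends of $\alpha_j$ are at a distance from each other that is within $6\rho$ of $|I_j|$. By convexity, there is therefore a unit speed parametrization $c_j$ of $Y$ with $d(\alpha_j(t),c_j(t))\le9\rho$ on $I_j$. We may take $c_{2k+2}(t+T)=gc_2(t)$. Now $c_j$ and $c_{j+1}$ are $18\rho$-close on an interval of length $R>18\rho$. They consequently have the same orientation and differ by a time shift of at most $18\rho$. Adding $2k$ such shifts, we find that $d(\alpha_j(t),c_2(t))\le45k\rho<\eps$ on $I_j$ for $2\le j\le2k$, and that $gc_2(t)=c_2(t+T+\theta)$ with $|\theta|\le36k\rho$. The projection $w$ of $\dot c_2(0)$ is the required vector.
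\end{proof}

\section{Partition sum estimates}\label{s.sums}

\subsection{General estimates}
Fix a bounded Borel set $\Omega\subset X$ that meets each $\Gamma$-orbit exactly once. For $v\in T^1M$, let $\tilde\gamma_v$ be the lift of $\gamma_v$ starting in $\Omega$, and define $g_t(v)\in\Gamma$ by $\tilde\gamma_v(t)\in g_t(v)\Omega$. Then
\begin{equation}\label{e.cocycle}
g_{s+t}(v)=g_s(v)\,g_t(f_sv).
\end{equation}
For $r\ge0$ the set $\Gamma_r=\{g:d(\Omega,g\Omega)\le r\}$ is finite and symmetric, and it contains $g_t(v)$ when $0\le t\le r$. Let $\xi_t$ be the finite partition of $T^1M$ into level sets of $g_t$. For $B\subset T^1M$ and continuous $\psi$, put
\[
Z_t(B,\psi)=\sum_{D\in\xi_t}\ \sup_{v\in D\cap B}e^{\Psi(v,t)},
\]
where an empty supremum is $0$. This is monotone and subadditive in $B$. By \eqref{e.cocycle}, $\xi_s\vee f_{-s}\xi_t$ refines $\xi_{s+t}$, so
\begin{equation}\label{e.submult}
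Z_{s+t}(B\cap f_{-s}B',\psi)\le Z_s(B,\psi)\,Z_t(B',\psi).
\end{equation}

The elements of $\xi_t$ are not small, but by convexity this costs only a factor independent of $t$. The same observation underlies Knieper's proof of entropy expansivity \cite{Kn}, and Lemma \ref{l.entropy} is in the spirit of \cite{Bo72}.

\begin{lem}\label{l.compare}
For $0<\eps<\inj M$ there is $N=N(\eps)$ such that for all $t\ge0$, $B$ and $\psi$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each element of $\xi_t$ splits into at most $N$ Borel sets of $d_t$-diameter less than $\eps$;
\item every $(t,\eps)$-separated $E\subset B$ has $\sum_{v\in E}e^{\Psi(v,t)}\le NZ_t(B,\psi)$;
\item some $(t,\eps)$-separated $E\subset B$ has $\sum_{v\in E}e^{\Psi(v,t)}\ge N^{-1}Z_t(B,\psi)$.
\end{enumerate}
\end{lem}
\begin{proof}
Cut the closed $1$-neighborhood of $\Omega$ into finitely many Borel sets $\Omega_i$ of diameter less than $\eps$. Split $\{g_t=g\}$ according to the pair $(i,j)$ with $\tilde\gamma_v(0)\in\Omega_i$ and $\tilde\gamma_v(t+1)\in g\Omega_j$. Convexity gives (a), and (b) follows.

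If $d_t(v,w)<\eps$, then some lift of $\gamma_w$ is $\eps$-close to $\tilde\gamma_v$ on $[0,t]$, so $g_t(w)\in\Gamma_\eps\,g_t(v)\,\Gamma_\eps$. From each nonempty $D\cap B$ pick a vector whose weight $e^{\Psi(v,t)}$ is at least half the supremum. Keep the heaviest of these vectors, discard the others at $d_t$-distance less than $\eps$ from it, and repeat. Each step uses up at most $(\#\Gamma_\eps)^2$ vectors, which proves (c).
\end{proof}

Together with \ref{E.var}, this gives
\begin{equation}\label{e.pressure}
P(\psi)=\limsup_{t\to\infty}\frac1t\log Z_t(T^1M,\psi).
\end{equation}

\begin{lem}\label{l.entropy}
Every invariant probability measure $\mu$ has $H_\mu(\xi_t)\ge th_\mu$ for all $t>0$.
\end{lem}
\begin{proof}
Let $\alpha$ be as in \ref{E.part}, and let $V_\eps$ be the set of vectors whose $\eps$-ball meets more than one element of $\alpha$. Then $\mu(V_\eps)\to0$ as $\eps\to0$. Let $\zeta$ be the refinement of $\xi_{kt}$ given by Lemma \ref{l.compare}(a). By \eqref{e.cocycle}, $H_\mu(\zeta)\le kH_\mu(\xi_t)+\log N$. For $0\le i<k$ and $D\in\zeta$, the set $f_{it}D$ lies either in one element of $\alpha$ or in $V_\eps$. Hence $H_\mu(f_{-it}\alpha\mid\zeta)\le\mu(V_\eps)\log\#\alpha$, and
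\[
H_\mu\Big(\bigvee_{i=0}^{k-1}f_{-it}\alpha\Big)\le kH_\mu(\xi_t)+\log N+k\mu(V_\eps)\log\#\alpha .
\]
Divide by $k$, let $k\to\infty$ and then $\eps\to0$, and apply \ref{E.part}.
\end{proof}

\subsection{Uniform bounds}
Adding a constant to $\ph$ does not affect the hypotheses of Theorem \ref{t.main}, the number $\eta$, or the equilibrium states, and in \eqref{e.count} it only changes $\beta$. Until the end of \S\ref{s.counting} we therefore assume that $P(\ph)=0$. We abbreviate $Z_t(B)=Z_t(B,\ph)$.

\begin{lem}\label{l.product}
Let $L>0$ and $u\in\Reg$. For every sufficiently small $\eps>0$ there are $\tau,c>0$ with the following property. For all $s,t>0$, $B\subset\GGG^L_s$ and $B'\subset\GGG^L_t$, there is an $(s+2\tau+t,\eps)$-separated set $E$ such that $\sum_{w\in E}e^{\Phi(w,s+2\tau+t)}\ge cZ_s(B)Z_t(B')$, and every $w\in E$ satisfies
\begin{equation}\label{e.near}
d_s(w,B)<\eps,\qquad\dK(f_{s+\tau}w,u)<\eps,\qquad d_t(f_{s+2\tau}w,B')<\eps .
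\end{equation}
\end{lem}
\begin{proof}
Let $\eps<(\inj M)/3$ be a Bowen scale for $\GGG^L$, with constant $C$. Use Lemma \ref{l.compare}(c) to choose an $(s,3\eps)$-separated subset of $B$ and a $(t,3\eps)$-separated subset of $B'$. For $v$ in the first and $v'$ in the second, apply Proposition \ref{p.closing}, with $K=K_L\cup\{u\}$, to the segments $(v,s)$, $(u,0)$, $(v',t)$. The resulting $w$ satisfies \eqref{e.near} and
\[
\Phi(w,s+2\tau+t)\ge\Phi(v,s)+\Phi(v',t)-2C-2\tau\|\ph\| .
\]
Different pairs $(v,v')$ give vectors at $d_{s+2\tau+t}$-distance greater than $\eps$. Summing over the pairs proves the lemma.
\end{proof}

\begin{prop}\label{p.upper}
There is $Q\ge1$ such that $Z_t(T^1M)\le Q$ for all $t\ge0$.
\end{prop}
\begin{proof}
Let $S(t)=\sup_{0\le s\le t}Z_s(T^1M)$. This is finite and at least $1$, and $\log S(t)=o(t)$ by \eqref{e.pressure}. For integers $i\ge0$, put $A_i=\{v:\int_0^i\lambda(f_rv)\,dr\le\eta(i+1)\}$. Since $P(\ph-\lambda)=-2\eta$, \eqref{e.pressure} gives
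\[
a:=\sum_{i\ge0}Z_i(A_i)\le\sum_{i\ge0}e^{\eta(i+1)}Z_i(T^1M,\ph-\lambda)<\infty .
\]
Given $(v,t)$, take $p,p'$ as in \S\ref{s.good}, and put $i=\lfloor p\rfloor$, $j=\lfloor p'\rfloor$ and $r=t-i-j$. Then $v\in A_i$ and $f_{t-j}v\in A_j$, and either $r<2$ or $f_iv\in\GGG^1_r$. Summing \eqref{e.submult} over $i$ and $j$, we obtain
\[
S(t)\le a^2\max\Big\{S(2),\ \sup_{0<r\le t}Z_r(\GGG^1_r)\Big\}.
\]
Lemma \ref{l.product}, with $L=1$ and any fixed $u$ and small $\eps$, and Lemma \ref{l.compare}(b) give $cZ_r(\GGG^1_r)^2\le NS(2r+2\tau)$. Hence there is $Q\ge1$ such that
\[
S(t)^2\le Q\,S(2t+2\tau)\qquad\text{for all }t\ge0 .
\]
By induction, $S(2^k(t+2\tau)-2\tau)\ge Q\,(S(t)/Q)^{2^k}$ for all $k$. Since $S$ grows subexponentially, $S(t)\le Q$.
\end{proof}

\begin{cor}\label{c.lower}
If $\mu$ is an equilibrium state for $\ph$ and $B$ is a Borel set with $\mu(B)\ge1/2$, then $Z_t(B)\ge1/(4Q)$ for all $t>0$.
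\end{cor}
\begin{proof}
We may assume that $Z_t(B)<1$. Use Lemma \ref{l.entropy}, and then apply the inequality $\sum p_i(a_i-\log p_i)\le\log\sum e^{a_i}$ for probability vectors to the conditional measures on $B$ and on $B^c$. This gives
\begin{align*}
0=t\Big(h_\mu+\int\ph\,d\mu\Big)&\le H_\mu(\xi_t\vee\{B,B^c\})+\int\Phi(v,t)\,d\mu(v)\\
&\le\log2+\mu(B)\log Z_t(B)+\mu(B^c)\log Q\\
&\le\log2+\tfrac12\log Z_t(B)+\tfrac12\log Q.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.complete}

Uniqueness and full support both come from the following statement.

\begin{prop}\label{p.junction}
Let $\mu,\nu$ be ergodic equilibrium states for $\ph$, possibly equal, and let $u\in\Reg$. For every sufficiently small $\eps>0$ there are $\tau,t_0>0$ and an integer $k$ with the following property. For $1\le j\le k$, let $s_j,t_j>t_0$ be such that $T=s_j+2\tau+t_j$ does not depend on $j$, and let $B_j,B_j'$ be Borel sets with $\mu(B_j)\ge3/4$ and $\nu(B_j')\ge3/4$. Let $W_j$ be the set of all $w$ satisfying \eqref{e.near} for $s_j,t_j,B_j,B_j'$. Then $d_T(W_i,W_j)<\eps$ for some $i<j$.
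\end{prop}
\begin{proof}
Choose $L$ so that Lemma \ref{l.typical} holds for both measures, and let $t_0=2L$. Apply Lemma \ref{l.product} to $B_j\cap\GGG^L_{s_j}$ and $B_j'\cap\GGG^L_{t_j}$, which have measure at least $1/2$ for $\mu$ and $\nu$ respectively. By Corollary \ref{c.lower}, we obtain $(T,\eps)$-separated sets $E_j\subset W_j$ with $\sum_{w\in E_j}e^{\Phi(w,T)}\ge c/(4Q)^2$. If the conclusion fails, the $E_j$ are disjoint and their union is $(T,\eps)$-separated. Lemma \ref{l.compare}(b) and Proposition \ref{p.upper} then give $kc/(4Q)^2\le NQ$. So any $k>16NQ^3/c$ will do.
\end{proof}

\subsection{Uniqueness}
Suppose that $\mu\ne\nu$ are ergodic equilibrium states. Choose a continuous $\psi$ with $\int\psi\,d\mu<0$ and $\int\psi\,d\nu>1$. Apply Proposition \ref{p.junction} with any $u$, and with $\eps$ so small that $\dK(v,w)<3\eps$ implies $|\psi(v)-\psi(w)|\le1$. By the ergodic theorem, there is $m>t_0$ for which the sets
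\[
A=\{v:\Psi(v,m)<0\},\qquad A'=\{v:\Psi(v,m)>m\}
\]
have $\mu(A)\ge1-\frac1{4k}$ and $\nu(A')\ge\frac34$. Our choice of $\eps$ ensures that $d_m(A,A')\ge3\eps$. Put $\ell=m+2\tau$ and
\[
s_j=j\ell-2\tau,\qquad t_j=(k+1-j)\ell,\qquad B_j=\bigcap_{i=1}^kf_{-i\ell}A,\qquad B_j'=A'.
\]
Let $i<j$, $w\in W_i$ and $w'\in W_j$. Since $s_i+2\tau=i\ell$ and $t_i\ge m$, we have $d_m(f_{i\ell}w,A')<\eps$. Since $i\ell+m\le s_j$, we have $d_m(f_{i\ell}w',A)<\eps$. Hence $d_T(w,w')>\eps$, contradicting Proposition \ref{p.junction}. Thus $\ph$ has exactly one equilibrium state $\mu$, and it is ergodic.

\subsection{Full support and hyperbolicity}
Suppose that $\supp\mu\ne T^1M$. Since $\Reg$ is dense, there is $u\in\Reg\setminus\supp\mu$. Apply Proposition \ref{p.junction} with $\nu=\mu$, with $3\eps\le\dK(u,\supp\mu)$, and with
\[
s_j=t_0+j\tau,\qquad t_j=t_0+(k+1-j)\tau,\qquad B_j=B_j'=\supp\mu .
\]
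Let $i<j$. At time $s_i+\tau\le s_j$, orbits starting in $W_i$ are within $\eps$ of $u$, while those starting in $W_j$ are within $\eps$ of the invariant set $\supp\mu$. So $d_T(W_i,W_j)\ge\eps$, which is again a contradiction.

By \ref{G.U}, nonzero Jacobi fields in $E^u$ satisfy $(\log|J|)'\ge\lambda$, those in $E^s$ satisfy $(\log|J|)'\le-\lambda$, and for both kinds $|J'|/|J|$ is bounded. By \eqref{e.pos} and the ergodic theorem, $\mu$ has $n-1$ positive and $n-1$ negative Lyapunov exponents. That is, $\mu$ is hyperbolic.

\subsection{Counting closed geodesics}\label{s.counting}
Fix $\delta>0$. For $\gamma\in\Per_R(T-\delta,T]$, the element $a_\gamma=g_{|\gamma|}(v_\gamma)$ translates a lift of $\gamma$ forward by $|\gamma|$. Any other line translated by $a_\gamma$ would be parallel to this regular one, so by \ref{G.strip} the element $a_\gamma$ determines $\gamma$. By \eqref{e.cocycle}, $g_T(v_\gamma)\in a_\gamma\Gamma_\delta$. Hence each value of $g_T(v_\gamma)$ arises from at most $\#\Gamma_\delta$ geodesics $\gamma$, and for every continuous $\psi$,
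\begin{equation}\label{e.perupper}
\Lambda^*(\psi,T,\delta)\le\#\Gamma_\delta\;e^{\delta\|\psi\|}Z_T(T^1M,\psi).
\end{equation}
With Proposition \ref{p.upper}, this proves the upper bound in \eqref{e.count}.

For the lower bound, take $L$ from Lemma \ref{l.typical}. Let $\eps<\min\{\delta/2,(\inj M)/3\}$ be a Bowen scale for $\GGG^L$, with constant $C$, small enough that the $\eps$-neighborhood of $K_L$ lies in $\Reg$. Take $\tau$ from Proposition \ref{p.closing} with $K=K_L$ and $k=1$. For large $T$, put $t=T-\tau-\delta/2>2L$. Corollary \ref{c.lower} and Lemma \ref{l.compare}(c) give a $(t,3\eps)$-separated set $E\subset\GGG^L_t$ with $\sum_{v\in E}e^{\Phi(v,t)}\ge1/(4QN(3\eps))$.

Closing up $(v,t)$ for $v\in E$ gives a vector $w$ with $d_t(v,w)<\eps$, tangent to some $\gamma\in\Per_R(T-\delta,T]$, and
\[
\Phi(\gamma)\ge\Phi(v,t)-C-(\tau+\eps)\|\ph\|.
\]
Different $v$ give vectors $w$ at $d_t$-distance greater than $\eps$. Since $d_t(w,f_sw)\le|s|$, at most $T/\eps$ of them are tangent to any one $\gamma$. Summing over $E$ proves the lower bound in \eqref{e.count}.

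\subsection{Equidistribution}
We now drop the normalization $P(\ph)=0$, and use the standard link between uniqueness and differentiability of the pressure; compare \cite{Wa92}. Let $\psi$ be continuous, let $\theta>0$, and let $\nu_\theta$ be an equilibrium state for $\ph+\theta\psi$. For $\gamma\in\Per_R(T-\delta,T]$ we have $|\Psi(\gamma)-T\int\psi\,d\mu_\gamma|\le\delta\|\psi\|$, so Jensen's inequality gives
\[
\theta T\int\psi\,d\mu_{T,\delta}\le\theta\delta\|\psi\|+\log\frac{\Lambda^*(\ph+\theta\psi,T,\delta)}{\Lambda^*(\ph,T,\delta)} .
\]
By \eqref{e.perupper}, \eqref{e.pressure} and \eqref{e.count},
\[
\limsup_{T\to\infty}\int\psi\,d\mu_{T,\delta}\le\frac{P(\ph+\theta\psi)-P(\ph)}{\theta}\le\int\psi\,d\nu_\theta .
\]
Since $h_{\nu_\theta}+\int\ph\,d\nu_\theta\ge P(\ph)-2\theta\|\psi\|$, uniqueness and \ref{E.usc} imply that $\nu_\theta\to\mu$ as $\theta\to0$. Thus $\limsup_T\int\psi\,d\mu_{T,\delta}\le\int\psi\,d\mu$. The same holds for $-\psi$, so $\mu_{T,\delta}\to\mu$. This proves Theorem \ref{t.main}.\qed

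\section{The Bowen property and proof of Theorem \ref{t.A}}\label{s.bowen}

In this section $\eta>0$ is arbitrary. The letter $C$, and the constants implicit in $O(\cdot)$, stand for constants depending only on $M$ and $\eta$. For a segment of length $T$, put
\[
\omega(t)=e^{-\eta t/2}+e^{-\eta(T-t)/2}\qquad(0\le t\le T).
\]

\subsection{H\"older potentials}

\begin{lem}\label{l.path}
There is $\eps>0$ with the following property. If $(v,T)\in\GGG(\eta)$ and $d_T(v,w)<\eps$, then there is a smooth path $z\colon[0,1]\to T^1M$ from $v$ to $f_\theta w$, for some $|\theta|\le1$, such that $f_t\circ z$ has Sasaki length at most $C\omega(t)$ for all $t\in[0,T]$.
\end{lem}
\begin{proof}
Choose $\eps<\min\{1/4,\inj M\}$ so that $\lambda$ changes by at most $\eta/2$ over $\dK$-distance $3\eps$. Lift $v$ and $w$ so that their geodesics in $X$ are $\eps$-close on $[0,T+1]$. Let $x,y\colon[0,1]\to X$ be the geodesics from $\gamma_v(0)$ to $\gamma_w(0)$ and from $\gamma_v(T+1)$ to $\gamma_w(T+1)$. Let $v_s$ be the unit vector at $x(s)$ pointing to $y(s)$, so that $v_0=v$ and $v_1=w$. The distance $\ell(s)=d(x(s),y(s))$ is within $2\eps$ of $T+1$, so convexity gives $d_T(v,v_s)<3\eps$. Hence $(v_s,T)\in\GGG(\eta/2)$.

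Since the geodesics $\gamma_{v_s}$ have unit speed, we can write
\[
\partial_s\gamma_{v_s}(t)=J(t)+\kappa(s)\dot\gamma_{v_s}(t),
\]
where $J=J_s$ is an orthogonal Jacobi field and $|\kappa(s)|=|\langle x'(s),v_s\rangle|<\eps$. The values $J(0)$ and $J(\ell(s))$ are the orthogonal components of $x'(s)$ and $y'(s)$. By convexity, $|J|<\eps$ on $[0,T+\frac12]$. The Jacobi equation bounds $J''$ on $[0,\frac12]$, so $|J'(0)|\le C$ by Taylor's formula.

Put $V=J'-\UUU J$. By \eqref{e.ricc},
\[
V'=-\UUU V,\qquad J'=\UUU J+V .
\]
We solve the first equation forward from $0$ and the second backward from $T$. Since $\UUU\ge\lambda\ge0$ and $(v_s,T)\in\GGG(\eta/2)$, this gives
\[
|V(t)|\le Ce^{-\eta t/2},\qquad|J(t)|\le e^{-\eta(T-t)/2}|J(T)|+\int_t^T|V(r)|\,dr\le C\omega(t),
\]
and hence also $|J'(t)|\le C\omega(t)$. Finally, let $\theta(s)=-\int_0^s\kappa$ and $z(s)=f_{\theta(s)}v_s$. The time shift cancels the tangential term, so $\partial_s(f_tz(s))$ is the image under $df_{\theta(s)}$ of the vector corresponding to $(J(t),J'(t))$. As $|\theta(s)|\le1$, its norm is at most $C\omega(t)$.
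\end{proof}

\begin{cor}\label{c.holder}
Every H\"older continuous $\ph$ has the Bowen property on $\GGG(\eta)$.
\end{cor}
\begin{proof}
Take $v,w,\theta$ as in Lemma \ref{l.path}. If $\ph$ has H\"older exponent $\sigma$, then $|\Phi(v,T)-\Phi(f_\theta w,T)|$ is at most a constant times $\int_0^T\omega(t)^\sigma\,dt$, which is bounded independently of $T$. Also $|\Phi(f_\theta w,T)-\Phi(w,T)|\le2\|\ph\|$.
\end{proof}

\subsection{The geometric potential}
We compare the Riccati equations along two nearby orbits by subtracting them. For surfaces, where the equation is scalar, this is a familiar technique; see \cite{GW,CKP}.

\begin{prop}\label{p.geom}
The function $\ph^u$ is continuous and has the Bowen property on $\GGG(\eta)$.
\end{prop}
\begin{proof}
The space $E^u_v$ is the graph of $\UUU(v)$, and unstable fields solve $J'=\UUU J$. So, with $b=\frac12\log\det(I+\UUU^2)$, Liouville's formula gives
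\[
\log\det(df_t|_{E^u_v})=\int_0^t\tr\UUU(f_rv)\,dr+b(f_tv)-b(v).
\]
By \eqref{e.ricc}, the derivative of $b$ along the flow is continuous, and therefore so is $\ph^u$. Since $b$ and $\UUU$ are bounded, it remains to show that, for $v$ and $z$ as in Lemma \ref{l.path},
\begin{equation}\label{e.goal}
\int_0^T\big|\tr\UUU(f_tz(0))-\tr\UUU(f_tz(1))\big|\,dt\le C .
\end{equation}

We first choose frames. The bundle over $T^1M$ with fiber $v^\perp$ has a smooth metric connection, obtained by pulling back the Levi-Civita connection and projecting orthogonally. Along orbits it is the usual covariant derivative. Take a parallel orthonormal frame $e_i(0,t)$ along $f_tv$, and extend it to a frame $e_i(s,t)$ at $f_tz(s)$ by parallel transport in $s$. The connection has bounded curvature and $\nabla_se_i=0$, so $|\nabla_s\nabla_te_i|\le C|\partial_s(f_tz(s))|$. Integrating in $s$ gives $|\nabla_te_i(1,t)|\le C\omega(t)$.

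For $s=0,1$, let $U_s(t)$ and $K_s(t)$ be the matrices of $\UUU$ and $\KKK$ in these frames. Since $\KKK$ is smooth, $K_0-K_1=O(\omega)$. Since $\UUU$ is bounded, \eqref{e.ricc} gives $U_s'+U_s^2+K_s=O(\omega)$. Hence $D=U_0-U_1$ satisfies
\[
D'=-U_0D-DU_1+O(\omega).
\]
In the Hilbert--Schmidt inner product, $\langle D,U_0D\rangle\ge\lambda(f_tv)|D|^2$ and $\langle D,DU_1\rangle\ge0$. The Lipschitz function $|D|$ therefore satisfies, almost everywhere,
\[
|D|'\le-\lambda(f_tv)|D|+C\omega(t).
\]
This remains true if $\lambda$ is replaced by $a\lambda$, where $a=\eta/(4\|\lambda\|)\le1$. The function $m(t)=a\int_0^t\lambda(f_rv)\,dr$ is nondecreasing, and $a\eta t\le m(t)\le\eta t/4$. Gronwall's inequality now gives
\begin{align*}
|D(t)|&\le Ce^{-m(t)}+C\int_0^te^{m(r)-m(t)}\omega(r)\,dr\\
&\le Ce^{-m(t)}\Big(1+\int_0^te^{-\eta r/4}\,dr\Big)+C\int_0^te^{-\eta(T-r)/2}\,dr\\
&\le C\big(e^{-a\eta t}+e^{-\eta(T-t)/2}\big).
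\end{align*}
Since $|\tr D|\le\sqrt n\,|D|$, integrating over $[0,T]$ proves \eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
Corollary \ref{c.holder} and Proposition \ref{p.geom} show that $\ph$ satisfies the hypotheses of Theorem \ref{t.main}, whose conclusion contains that of Theorem \ref{t.A}.
\end{proof}

\end{document}
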